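\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CCC}{\mathcal C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
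\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Birationally rigid sextic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $\QQ$-factorial terminal double covers of $\PP^3$ branched over a sextic surface are birationally rigid, and which are birationally super-rigid. All terminal singularities are allowed, and no generality is assumed.
\end{abstract}

\maketitle

We work over the field $\CC$.

\section{Introduction.}

The method of Iskovskikh and Manin \cite{IM} proves more than the non-rationality of a Fano $3$-fold, since it describes all its birational maps to Mori fibre spaces. Its outcome is expressed in the following terms.

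\begin{definition}
A terminal $\QQ$-factorial Fano variety $X$ of Picard rank one is \emph{birationally rigid} if every Mori fibre space birational to $X$ is isomorphic to $X$. It is \emph{birationally super-rigid} if moreover $\Bir(X)=\Aut(X)$.
\end{definition}

A sextic double solid is a double cover $X\to\PP^3$ branched over a sextic surface $S$, that is, a hypersurface
$$
w^2=f(x,y,z,t)
$$
in $\PP(1,1,1,1,3)$. It is birationally super-rigid when it is smooth \cite{Is} or has a single node \cite{Pu97}. Cheltsov and Park proved the same for all $\QQ$-factorial nodal sextic double solids \cite[Theorem~A]{CP}.

The question makes sense for every $\QQ$-factorial terminal $X$, and there has been progress for points of type $cA_n$. Paemurru \cite{Pa} proved that $n\le 8$, and that a general $X$ with a $cA_n$ point, $n\ge4$, is not birationally rigid. Krylov, Okada, Paemurru and Park \cite{KOPP} extended the theorem of Cheltsov and Park to $cA_1$ points. Following \cite{Pa}, they conjectured super-rigidity for $n\le2$ and rigidity for $n\le 3$. Krylov, Okada and Paemurru \cite{KOP} proved rigidity for $cA_1$ and ordinary $cA_2$ points, and observed that the latter can produce birational involutions. For points of type $cD$ and $cE$, sharp local inequalities were found in \cite{CCO}. They give rigidity for Fano $3$-folds of much smaller degree, but not for sextic double solids.

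In this paper we settle the question for all terminal singularities. When we speak of weights $(\alpha,\beta,\gamma)$ for a form in $x,y,z,t$, we give these weights to $x,y,z$ and the weight $0$ to $t$. The weight of a polynomial or power series is the least weight of its monomials.

\begin{theoremA}
Let $X$ be a $\QQ$-factorial terminal sextic double solid. Then $X$ fails to be birationally rigid if and only if one of the following holds in some linear coordinates on $\PP^3$:
\begin{itemize}
\item[(I)] $f$ has weight at least $4$ for the weights $(2,1,1)$, and its part of weight $4$ is a square (possibly zero);
\item[(II)] $f$ has weight at least $6$ for the weights $(2,2,1)$;
\item[(III)] $f$ has weight at least $7$ for the weights $(3,2,1)$, and its part of weight $7$ is divisible by $xz-y^2$ or by $x^2t+cxyz+y^3$ for some $c\in\CC$.
\end{itemize}
\end{theoremA}

Each condition makes the point $(0:0:0:1)$ singular on $S$. At a double point of $S$ only (I) can hold, and it says that $X$ has a $cA_n$ point with $n\ge4$. This gives the rigidity conjectured in \cite{KOPP} together with its converse.

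\begin{corollaryA}
A $\QQ$-factorial terminal sextic double solid with only $cA_n$ points is birationally rigid if and only if $n\le3$ for all of them.
\end{corollaryA}

By a reflection with centre $P$ we mean a map $t\mapsto -t$ in coordinates where $P=(0:0:0:1)$. The next theorem is the optimal form of \cite[Theorem~A]{CP} over $\CC$.

\begin{theoremB}
A $\QQ$-factorial terminal sextic double solid $X$ is birationally super-rigid if and only if none of {\rm (I), (II), (III)} holds in any coordinates, and every $cA_2$ or $cA_3$ point of $X$ is the centre of a reflection of $\PP^3$ preserving $S$.
\end{theoremB}

A $cA_2$ point is never such a centre, because $f$ would have no cubic terms there. Thus a $cA_2$ point always destroys super-rigidity, whereas most $cD_4$ points do not. Indeed, at a triple point each of (I), (II), (III) forces the tangent cubic to be non-reduced, or three concurrent lines, or a conic with a tangent line.

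\begin{corollaryB}
Let $X$ be $\QQ$-factorial and terminal. Suppose that every singular point of $S$ is either a double point of rank at least two, or a triple point whose tangent cubic is integral or nodal. Then $X$ is birationally super-rigid.
\end{corollaryB}

The Du Val type of a triple point does not decide the matter.

\begin{example}
Let $f=x^3t^3+(y^4+z^4)t^2+f_6(x,y,z)$ with $f_6$ general. The only singular point of $X$ is of type $cE_6$. Its link is that of $w^2=x^3+y^4+z^4$, a rational homology sphere, so $X$ is $\QQ$-factorial. None of (I), (II), (III) holds, and hence $X$ is birationally super-rigid.
\end{example}

\begin{example}
Let $f$ be the sum of $x(xz-y^2)t^3$ and a general sextic of weight at least $8$ for the weights $(3,2,1)$. The only singular point of $X$ is of type $cD_4$. After completing the square, $X$ is a general member of the linear system spanned by $w^2-x(xz-y^2)t^3$, the sextics of weight at least $8$, and $x^3w$. This system embeds the affine space $x\ne0$. By \cite[Theorem~2]{RS}, the group $\Cl(X)$ is generated by the prime divisor $x=0$. Thus $X$ is $\QQ$-factorial and not birationally rigid. It satisfies (III), but neither (I) nor (II).
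\end{example}

The proofs use the classification of divisorial contractions by Kawakita and Yamamoto. We exclude maximal singularities by test curves and surfaces in the manner of \cite{CPR}, and by finding generators of graded rings. The involutions of Lemma~\ref{a1} were found, in varying generality, in \cite{Pa}, \cite{KOPP} and \cite{KOP}. We need two further kinds of involutions, which are attached to lines through singular points.

\section{Maximal divisors.}

In this section we collect the tools. From now on $X$ is a $\QQ$-factorial terminal sextic double solid, $H=-K_X$, and $R=\CC[x,y,z,t,w]/(w^2-f)$. We have $\Cl(X)=\ZZ H$ by \cite[Lemma~5.1]{Km}, so $R$ is factorial. In particular, the preimage of a plane or of an irreducible quadric is a prime divisor.

The singular points of $S$ are isolated and have multiplicity at most three. We identify them with those of $X$. Double points of rank at least two are the $cA_1$ points, those of rank one are the $cA_n$ points with $n\ge2$, and triple points are the $cD$ and $cE$ points. We write $P=(0:0:0:1)$ and put $t=1$ near $P$. We let $\ell$ be the line $x=y=0$ and $L\subset X$ its preimage. The part of lowest weight of a function $g$ is denoted by $\ini g$.

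\begin{remark}\label{I}
Condition (I) holds if $f=\chi^2+h$ near $P$, where $\chi$ and $h$ have weights at least $2$ and $5$ for $(2,1,1)$. Hence it holds in suitable coordinates if $\chi(P)=0$ and $\mult_Ph\ge5$. It also holds at $cE_7$ and $cE_8$ points, where the cubic part of $f$ is $x^3$ and the quartic part is divisible by $x$.
\end{remark}

Let $E$ be an exceptional prime divisor over $X$ with valuation $v$ and discrepancy $a$. For a mobile system $\MMM\subset|mH|$ put $\mu=v(\MMM)/m$. We call $E$ \emph{maximal for} $\MMM$ if $\mu>a$, and \emph{maximal} if this happens for some $\MMM$. A curve is maximal if the divisor of its blow up is. Divisorial contractions are extremal and have terminal source.

\begin{theorem}[\cite{Co}]\label{NF}
A birational map from $X$ to a Mori fibre space that is not an isomorphism is given by a mobile system with a maximal divisor. If a mobile system $\MMM$ has a maximal divisor, then some divisorial contraction $Y\to X$ has exceptional divisor maximal for $\MMM$ and begins a Sarkisov link.
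\end{theorem}

If a smooth point or a $cA_1$ point $P$ is the centre of a maximal divisor, then $\mult_P\MMM^2>2m^2$ by \cite{Pu00} and \cite[Theorem~1.2]{KOPP}. Since $H\cdot\MMM^2=2m^2$, \emph{such points are never centres of maximal divisors}.

\begin{theorem}[\cite{Ka03}, \cite{Ka05}, \cite{Ya}]\label{KY}
Let $Y\to X$ be a divisorial contraction of $E$ to $P$ with $a^2E^3<2$. In suitable analytic coordinates the following hold.
\begin{enumerate}
\item If $P$ is of type $cA_n$, $n\ge2$, then $Y$ is the blow up of $x_1x_2=g(x_3,x_4)$ with weights $(r_1,r_2,a,1)$. Here $\wt g=r_1+r_2=(n+1)a$, the number $a$ is prime to $r_1$, and $g$ contains $x_3^{n+1}$. All such blow ups are divisorial contractions.
\item If $P$ is of type $cD$ or $cE_6$ and $a\ge2$, then $X$ has an equation $F$ with quadratic part $x_1^2$. It has weight $r+r'$ for weights $(r',r,a,1)$, where $r\ge a$ and $r'\in\{r,r+1\}$. Either $Y$ is the blow up with these weights, or $r'=r+1$ and $\ini F=\rho\psi$, where $\rho=x_2$, or $\rho=x_4$ and $a\in\{2,4\}$. In the latter case $Y$ is the weighted blow up in $\CC^5$ with $\psi$ as a fifth coordinate of weight $\wt\psi+1$.
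\end{enumerate}
\end{theorem}

Part (2) records the common features of the two families in \cite[Theorem~1.2(ii)]{Ka05} and of the contractions of types e1 and e2 in \cite{Ya}; see also the tables in \cite{Ch}. The contractions of type e3 have $a^2E^3=9/4$.

In the next three lemmas $Y\to X$ is a divisorial contraction of $E$ to $P$. Curves on $X$ are identified with their proper transforms. For an arc $\gamma$ through $P$, possibly given by Puiseux series, we put
$$
\theta(\gamma)=\inf_{g\in\mathfrak m_P}\frac{\ord_\gamma g}{v(g)},\qquad \vartheta=\frac{a^2E^3}{2}.
$$
For a weighted blow up the infimum is attained at a coordinate. The number $E\cdot\Gamma$ is the sum of $\theta$ over the branches of a curve $\Gamma$ at $P$.

\begin{lemma}\label{test}
If infinitely many curves $\Gamma\subset X$ satisfy $aE\cdot\Gamma\ge H\cdot\Gamma$, then $E$ is not maximal. This applies if there are infinitely many smooth curves of degree $d$ in $\PP^3$ through $P$ such that both lifts of a local parametrization have $\theta\ge d/a$.
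\end{lemma}

\begin{proof}
If $\mu>a$, all these curves lie in the base locus of $\MMM$.
\end{proof}

\begin{lemma}\label{theta}
If $E$ is maximal, then $\vartheta<1$. If moreover $\vartheta\ge\frac12$ and $v(x),v(y)\ge2$, then some lift of $\ell$, parametrized by $z$, has $\theta>\vartheta$.
\end{lemma}

\begin{proof}
The class $(H-\mu E)^2$ is effective. It has degree $2$ against $H$ and degree $\mu^2E^3>2\vartheta$ against $E$. Hence some curve $\Gamma\not\subset E$ has $E\cdot\Gamma>\vartheta H\cdot\Gamma$. On the other hand, $H\cdot\Gamma\ge v(\lambda)E\cdot\Gamma$ for every linear form $\lambda$ not vanishing on $\Gamma$. This gives $\vartheta<1$, and $\Gamma\subset L$ under the additional assumptions.
\end{proof}

\begin{lemma}\label{surf}
Let $\Sigma\subset X$ be a prime divisor and $\Sigma'$ the normalization of its proper transform. Then $E$ is not maximal in either of the following cases.
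\begin{enumerate}
\item The class $(H-aE)|_{\Sigma'}$ is represented by an effective divisor with negative semi-definite support.
\item The surface $\Sigma$ is the preimage of a plane on which a linear form $\lambda$ cuts out $\ell$. Both lifts of $\ell$ have $\theta\ge1/a$, and $\ord_e\lambda\le a\ord_eE$ for every curve $e\subset\Sigma'$ over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\mu>a$. Then $H-aE$ is a positive combination of $H$ and $H-\mu E$, so it is big on $\Sigma'$. This excludes (1).

In case (2), let $D$ be the pull back to $\Sigma'$ of a general member of $\frac1m\MMM$, and let $\Lambda$ be the divisor of $\lambda$. Take the largest $c$ such that $D-c\Lambda$ is effective away from $E$. Comparing degrees gives $c\le1$. The divisor $D-c\Lambda-(\mu-ca)E$ is effective and does not contain some curve $\Gamma$ lying over a component of $L$. Then
$$
0\le(1-c)H\cdot\Gamma-(\mu-ca)E\cdot\Gamma\le(a-\mu)E\cdot\Gamma<0 . \qedhere
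$$
\end{proof}

The next lemma is the usual criterion for a Khovanskii basis (see \cite{KM}). The \emph{slope} of a form $g$ is $v(g)/\deg g$.

\begin{lemma}\label{gen}
Let $R$ be presented by homogeneous generators $g_i$, with weights $v(g_i)$, and by homogeneous relations $F_j$. Suppose that the map $A=\CC[g_i]/(\ini F_j)\to\gr_vR$ is injective. Then every form $\varphi$ is a sum of monomials of weight at least $v(\varphi)$. In particular, $\mu$ never exceeds the second largest slope of a generator.
\end{lemma}

\begin{proof}
Represent $\varphi$ by a polynomial of the largest possible weight. Its initial form is non-zero in $A$, so its weight is $v(\varphi)$. Thus a form whose slope exceeds the second largest one is divisible by the generator of largest slope.
\end{proof}

For a weighted blow up we choose the presentation so that $A[1/t]$ is $(\gr_v\OOO_{X,P})[t^{\pm1}]$. The map is then injective as soon as \emph{$t$ and the $\ini F_j$ form a regular sequence}.

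\begin{lemma}\label{pencil}
Let $T$ be the preimage of a general plane through a line. Then $T$ is normal. If {\rm (II)} fails in all coordinates, then $T$ has Du Val singularities and the pair $(X,T)$ is canonical. If {\rm (II)} holds and the line is $\ell$, then $T$ has Kodaira dimension $-\infty$.
\end{lemma}

\begin{proof}
The branch curve of $T$ is reduced, since $S$ has isolated singularities. It has multiplicity at most three. So $T$ fails to be Du Val at $P\in\ell$ exactly when, on the plane, the parts $f_3,f_4,f_5$ of $f$ of degrees $3,4,5$ are divisible by $\lambda^3,\lambda^2,\lambda$ for a linear form $\lambda$, and the lower parts vanish. This happens under (II), and then $K_T\sim0$ gives $\kappa(T)=-\infty$.

Conversely, suppose that it happens. If $\lambda$ cuts out $\ell$, we get (II). Otherwise $f_3$ is the cube of a linear form, and (II) holds with this form as $x$. The pair is canonical by inversion of adjunction.
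\end{proof}

\section{Birational involutions.}

The purpose of this section is to untwist maximal divisors. The rule $\tilde v(g)=v(g)-a\deg g$ on forms defines a valuation of the fraction field of $R$. The subring $R_E=\{g\in R:\tilde v(g)\ge0\}$ is a graded Krull domain. Each of its prime divisors is either $E$ or a prime divisor of $R$.

\begin{definition}
The divisor $E$ is \emph{involutive} if $R_E$ has the same fraction field as $R$, and there are an involution $\iota$ of the graded ring $R_E$ and a form $\Delta\in R_E$ whose divisor on $\Spec R_E$ has exactly the components $E$ and $\iota(E)$.
\end{definition}

\begin{lemma}\label{untwist}
If an involutive divisor $E$ is maximal for $\MMM$, then $\iota(\MMM)$ has smaller degree than $\MMM$. In particular, $\iota$ is not biregular.
\end{lemma}

\begin{proof}
Every form $\varphi$ in $\MMM$ has $\tilde v(\varphi)>0$. If $\iota(E)=E$, then $\Delta$ divides a power of each $\varphi$, which contradicts mobility. Hence $\iota(E)$ is a divisor on $X$. The forms $\iota(\varphi)$ have degree $m$, and all of them vanish on it.
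\end{proof}

\begin{lemma}\label{genus}
Let $B=\CC[x,y,s]\subset R_E$, where $s$ is a form whose coefficient of $w$ is not divisible by a linear form in $x,y$. Suppose that for every prime $\pp\subset B$ of height one the following hold.
\begin{enumerate}
\item The scheme $\Spec(R\otimes_BB_\pp)$ is the affine part of a flat family $\CCC$ of plane cubics, or of intersections of two quadrics in $\PP^3$.
\item The divisor $E$ is a regular point at infinity of the generic fibre.
\item The part of $\CCC$ at infinity is the union of the closure of $E$ and of a relative effective Cartier divisor $\Theta$ of degree two. The generic fibre of $\Theta$ does not depend on $\pp$ and does not contain $E$.
\end{enumerate}
Then $E$ is involutive, and $\iota$ is the involution of the generic fibre given by $|\Theta|$.
\end{lemma}

\begin{proof}
Each geometric fibre has trivial dualizing sheaf and $h^0(\OOO)=1$. By duality, $H^1(\OOO(\Theta))=0$. For a point $o$ of the fibre, every map $\mathfrak m_o\to\OOO$ is a multiple of the inclusion, so $H^1(\mathfrak m_o(\Theta))=0$ as well. Thus $|\Theta|$ gives a morphism $u_\pp:\CCC\to\PP^1_{B_\pp}$ of degree two with polar divisor $\Theta$. It follows that $R_E\otimes_BB_\pp$ is the integral closure of $B_\pp[u_\pp]$ in the fraction field of $R$. It is therefore preserved by $\iota$.

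No prime divisor of $R$ lies over a set of codimension two in $\Spec B$. Such a divisor would be homogeneous, hence given by a linear form in $x,y$, and on it $s$ would be a polynomial in $x,y$. This is excluded by assumption. So $R_E$ is the intersection of the rings $R_E\otimes_BB_\pp$, and $\iota$ acts on it, preserving the grading. For $\Delta$ we take the minimal polynomial of $u_\pp(E)$, scaled so as to be primitive in every $B_\pp[u_\pp]$.
\end{proof}

\section{Curves.}

\emph{Until the end of Section~\ref{sec-rigid} we assume that {\rm (I)} and {\rm (II)} fail in all coordinates.} In this section we show that maximal curves are involutive. The first step is as in \cite{CP}.

\begin{lemma}\label{line}
A maximal curve $C$ maps isomorphically onto a line not contained in $S$.
\end{lemma}

\begin{proof}
From $2m^2=H\cdot\MMM^2>m^2H\cdot C$ we get $H\cdot C=1$. If the image of $C$ lies in $S$, take a general line tangent to $S$ at a general point of the image. Its preimage has degree two, is singular at a point of $C$, and has no component in the base locus. Hence $\mult_C\MMM\le m$.
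\end{proof}

Now let $L=C+\bar C$, so that $f|_\ell=G_0^2$ for a cubic form $G_0(z,t)\neq0$. Along $C$ we expand
$$
w=G_0+w_1+w_2+\cdots,
$$
where $w_i$ is a form of degree $i$ in $x,y$. Its coefficients are rational of degree $3-i$ in $z,t$, with poles only at roots of $G_0$. On the surface $T$ of Lemma~\ref{pencil} we have $C^2=-2+\sum\omega_P$. The sum runs over the roots $P$ of $G_0$, and $\omega_P$ is the usual local contribution of a Du Val point.

\begin{lemma}\label{local}
Let $P$ be a root of $G_0$ of multiplicity $k$.
\begin{enumerate}
\item If $k=1$, then $(C\cdot\bar C)_P=1/N$ with $1\le N\le4$, and $w_1,w_2$ are regular at $P$ if and only if $N\ge3$.
\item If $k\le2$, then $\omega_P\le3k/4$.
\item If $w_1$ or $w_2$ has a pole at $P$, then $\omega_P\le(3k-1)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T$ as $w^2=f_T(x,z)$, where $f_T(0,z)$ has order $2k$. If $k=1$, then $f_T=\chi^2+x^N\cdot\text{unit}$ and $\omega_P=1-1/N$. The first $w_i$ with a pole is $w_N$. If $N\ge5$, then $f$ is a square modulo $(x,y)^5$, contrary to Remark~\ref{I}. This settles the case $k=1$.

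Let $k\ge2$. At a smooth point or a node of $T$ we have $\omega_P\le\frac12$. Suppose next that $f_T=\text{unit}\cdot(x+\xi(z))^2+z^N\cdot\text{unit}$. If $N\le2k$, then $\omega_P\le N/4\le k/2$. If $N>2k$, then $\ord\xi=k$ and $\omega_P=k-k^2/N$. Up to a regular summand, $w_i$ has order $N-(i+1)k$. A pole of $w_1$ or $w_2$ therefore means $N\le3k-1$, which gives (3). If $k=2$ and $N\ge9$, then $f-(G_0+w_1+w_2+w_3)^2$ has multiplicity at least five, contrary to Remark~\ref{I}. This gives (2).

Finally, let $f_T$ have multiplicity three. Its cubic part is divisible by $x$. If $x$ is a simple factor, then $\omega_P=1$. If it is a double factor, the point is $D_j$ with $j\le2k+1$, and $\omega_P\le(2k+1)/4$. If it is a triple factor, then either $k=3$, the point is $E_7$ and $\omega_P=\frac32$, or $k=2$, the point is $E_6$ and $\omega_P=\frac43$. In the last case $w$ has weight $6$ for the weights $(4,3)$ of $(x,z)$, so $w_1$ and $w_2$ are regular.
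\end{proof}

\begin{proposition}\label{curves}
The divisor of the blow up of a maximal curve is involutive.
\end{proposition}

\begin{proof}
If $C$ is maximal, then $\bar C\equiv H-C$ is big on $T$. Hence $C^2=\bar C^2>0$, that is, $\sum\omega_P>2$. By Lemma~\ref{local}, $G=G_0+w_1+w_2$ is a cubic form. With $W=w-G$, the equation of $X$ becomes
\begin{equation}\label{WG}
W^2+2GW=h,\qquad h\in(x,y)^3 .
\end{equation}
Let $h^{(j)}$ be the part of $h$ of degree $j$ in $x,y$. Let $\Phi'(z,t)$ be the greatest common divisor of $G_0$ and $h^{(3)}$, and put $\delta=\deg\Phi'$.

If $\delta=0$, the initial form $2G_0W-h^{(3)}$ is irreducible, and all generators have slope at most $1$. If $\delta=3$, we add a cubic in $x,y$ to $G$ to get $h^{(3)}=0$. Then $G_0$ and $h^{(4)}$ are coprime by Remark~\ref{I}. So $2G_0W-h^{(4)}$ is irreducible, and only $W$ has slope greater than $1$. Both cases contradict Lemma~\ref{gen}. Hence $\delta\in\{1,2\}$.

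Regard \eqref{WG} as a plane cubic in $z,t$ over $B=\CC[x,y,W]$. With a homogenizing variable $\zeta$ it reads
$$
\Phi'\Phi''+\zeta\Phi_2+\zeta^2\Phi_1+\zeta^3\Phi_0=0,\qquad \Phi'\Phi''=2G_0W-h^{(3)} .
$$
The factor $\Phi''$ is linear in $W$ with coprime coefficients, so it is irreducible. It defines the point $E$ of the generic fibre.

Let $P$ be a root of $\Phi'$. The coefficient of $t^2$ in $W^2+2GW-h$ is $2W\lambda-\eta$, where $\lambda$ and $\eta$ are forms of degrees $1$ and $4$ in $x,y,z$. We have $\lambda\ne0$ because $\mult_Pf\le3$, and $\lambda\nmid\eta$ by Remark~\ref{I}. Thus $P$ is a $cA_3$ point and $2W\lambda-\eta$ is irreducible.

We claim that $\Phi''(P)\ne0$ and $\Phi_2(P)$ are coprime in $B$. If $P$ is a simple root of $\Phi'$, then up to constants they are the two coefficients of $2W\lambda-\eta$ as a polynomial in $z$. If it is a double root, then $\Phi_2(P)=2W\lambda-\eta$ is irreducible of degree four, while $\Phi''(P)$ has degree three. This proves the claim. So over each $B_\pp$ the ideal $(\zeta,\Phi')$ is locally generated by $\zeta$ or by $\Phi'$. Lemma~\ref{genus} applies with $\Theta$ equal to this divisor, doubled if $\delta=1$.
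\end{proof}

\section{Double points.}

Here we prove the following.

\begin{proposition}\label{double}
Let $Y\to X$ be a divisorial contraction of $E$ to a $cA_n$ point $P$, where $n\in\{2,3\}$. Suppose that $E$ is maximal for $\MMM$ and that no curve is maximal for $\MMM$. Then $E$ is involutive. Moreover, either its weights are $(1,n,1,1)$, or they are $(3,5,2,1)$ and the quadratic part of $f$ at $P$ does not divide the cubic part.
\end{proposition}

By Lemma~\ref{theta} we can use Theorem~\ref{KY}(1), say with $r_1\le r_2$. The coordinate $x_2$ has the largest weight. By Weierstrass preparation we may assume, without changing the filtration, that $x_2=w-\chi(x,y,z)$, that $x_4=z$, and that the other coordinates do not involve $w$. The equation $x_2^2+2\chi x_2=f-\chi^2$ has weight $r_1+r_2$, so $\chi$ can serve as the coordinate of weight $r_1$. The Morse lemma changes $\chi$ by terms of weight at least $r_2$. We arrive at
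\begin{equation}\label{cA}
f=x'^2+g(y',z),\qquad x_1=w+x',\qquad x_2=w-x',\qquad x_1x_2=g .
\end{equation}
Here $(x_1,x_2,y',z)$ have weights $(r_1,r_2,a,1)$, and we let $x,y$ be the linear parts of $x',y'$. We have
$$
\vartheta=\frac a2\Big(\frac1{r_1}+\frac1{r_2}\Big)\ge\frac2{n+1}.
$$
We call $(r_1,r_2,a)$ the \emph{type} of $E$.

\begin{lemma}\label{a1}
The types $(2,2,1)$ and $(3,3,2)$ are not maximal. The type $(1,n,1)$ is involutive, whether or not it is maximal.
\end{lemma}

\begin{proof}
Along a line through $P$ in the plane $x=0$ we have $\ord x'\ge2$ and $\ord g\ge n+1$. Hence $\ord x_i\ge(n+1)/2$, and Lemma~\ref{test} excludes the first two types.

For the last type write $f=x^2t^4+f_3t^3+f_4t^2+f_5t+f_6$ and $W=w-xt^2$. If $n=3$, then $f_3=2xq_2$ for a quadratic form $q_2$, and we put $u=W-q_2t$. If $n=2$, we put $u=2xW-f_3t$, so that $ut^2=f_4t^2+f_5t+f_6-W^2$. In both cases $v(u)=\deg u$, and $x,y,z,u$ have no common zero as pluri-anticanonical sections on $Y$. They define a morphism $Y\to\PP(1,1,1,\deg u)$ of degree $(-K_Y)^3\deg u=2$ that does not contract $E$. So $R_E$ is the integral closure of $\CC[x,y,z,u]$ in a quadratic extension. Take for $\iota$ its involution and for $\Delta$ the equation of the image of $E$.
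\end{proof}

From now on $a\ge2$ and $r_1<r_2$. The inequality $\vartheta<1$ gives $r_1>a/2$, so $v(x),v(y)\ge2$. Put $p=\ord_\ell x'$ and $q=\ord_\ell y'$. By Lemma~\ref{theta}, some lift of $\ell$ has $\theta>\vartheta$, and therefore
\begin{equation}\label{pq}
p>\vartheta r_1,\qquad q>\vartheta a .
\end{equation}
We often use two consequences of $\deg f=6$. If $\ord_\ell f\ge7$, then $\ell\subset S$. In that case one of $f_{x'},f_{y'}$ has order at most $5$ along $\ell$, since $S$ is not singular along $\ell$.

\begin{lemma}\label{big}
If $r_1>a$, then the type is $(3,5,2)$ and $p=2$.
\end{lemma}

\begin{proof}
We may take $y'=y+\eta(z)$ and $x'=\text{unit}\cdot(x+\xi(y,z))$. Note that $r_2<3a$. If $p=2$, then \eqref{pq} gives $r_1=3$, as required. Suppose that $p\ge3$.

If $n=2$, then $a\ge3$, and $q\ge3$ by \eqref{pq}. Hence $\ord_\ell g\ge8$ and $\ord_\ell g_{y'}\ge6$ for both values of $n$. If $p\ge4$, it follows that $\ell\subset S$, that $\ord_\ell g=2p$ and that $p\le5$. When $q<a$ this gives $(n+1)q=2p$, so $(n,q,p)=(3,2,4)$. Then $\frac12<\theta\le\min(2/a,4/r_2)$ forces the type $(5,7,3)$. When $q\ge a$ it gives $(n+1)a\le2p$. We are left with four cases.

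\emph{Case 1: $p=3$.} We apply Lemma~\ref{surf}(2) to the plane $x=0$ and $\lambda=y$. On the lifts of $\ell$ we have $\ord x_i\ge3$, so $\theta\ge1/a$. Let $u$ be the valuation of a curve $e$, normalized by $u(E)=1$, and suppose that $u(y)>a$.

If $u(z)>1$, then $e$ maps onto the curve $z=0$, $x_1x_2=y'^{n+1}$ in $E$. Thus $u(y')=a=qu(z)$, and $y'/z^q$ is a non-zero constant on $e$. As $u(y)>2u(z)$, so is $x'/z^3$. Then $x_1^a/y'^{r_1}$ is constant on that curve, which is false. If $u(z)=1$, then $x'/z^3$ is again a non-zero constant on $e$, so $r_1=3$. The functions $y'/z^a$ and $x_2/z^{r_2}=g/(x_1z^{r_2})$ are constant too. Hence $e$ maps to a point, which is absurd.

\emph{Case 2: $p=4$, and the type is $(3,5,2)$, or it is $(5,7,3)$ with $q=2$ and $\xi$ does not contain $yz$.} We use Lemma~\ref{surf}(2) in the same way, and suppose that $u(y)>a$. For the first type we get $u(z)=1$ and $u(x_1)>3$. But $g$ contains $z^8$, so $u(x_1x_2)=8$, contrary to $u(x_2)\ge5$. For the second type we get $u(z)=\frac32$, so $u(x')=5$, whereas $u(\xi)\ge6$.

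\emph{Case 3: $p=4$, the type is $(5,7,3)$, $q=2$, and $\xi$ contains $yz$.} Scale $x$ so that $yz$ has coefficient one. For a suitable constant $c$, the form $Q=xt+y(z+cy)$ has $v(Q)=5$, and $\ini Q$ is a non-zero multiple of $x_1$ modulo $z$. Let $\Sigma$ be the preimage of the smooth quadric $Q=0$. Its proper transform does not contain the curve $z=0$ of $E$.

Let $L'$ be the preimage of the line $x=z+cy=0$. Let $F$ and $F'$ be the pull backs of the classes of the rulings containing $\ell$ and this line. The functions $y/t$ and $(z+cy)/t$ show that on $\Sigma'$
$$
L\equiv F-2E,\qquad L'\equiv F'-E,\qquad H-3E\equiv L+L' .
$$
We have $\theta=\frac47$ on $L$. On $L'$ we have $\ord x_i\ge2$, so $\theta\ge\frac27$. Therefore $L+2L'\equiv F+2F'-4E$ is negative on each of its components, and Lemma~\ref{surf}(1) applies.

\emph{Case 4: $p=5$, $q\ge a$, and the type is $(3,5,2)$ or $(4,5,3)$.} The linear coordinates $x,y,z$ have weights $r_1,a,1$. The function $x'$ agrees with a cubic form $G\in(x,y)$ up to terms of weight at least $5$. So we may replace $x_2$ by $W=w-G$. Since $f_x$ has order $5$ on $\ell$, the initial form of the equation contains $xz^5$ and is not divisible by $t$. Only $x$ has slope greater than $a$, and Lemma~\ref{gen} applies.
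\end{proof}

\begin{lemma}\label{small}
If $r_1<a$, then either $(r_1,a)=(2,3)$ and $p\in\{2,3\}$, or $r_1=p=3$ and $a\in\{4,5\}$. In all cases $q\ge a$.
\end{lemma}

\begin{proof}
Here $a\ge3$, and a direct check gives $\vartheta r_2>6$ and $\vartheta na>5$. On a lift of $\ell$ with $\theta>\vartheta$ we thus have $\ord x_2>6$, $\ord g>6$ and $\ord g_{y'}\ge6$. If $p\ge4$, then $\ell\subset S$ and $p=\ord x_2>6$, so $S$ is singular along $\ell$. Hence $3\ge p>\vartheta r_1=\frac a2(1+r_1/r_2)$. Together with $a/2<r_1<a$, this leaves the listed values. For each of them $\vartheta a>a-1$.
\end{proof}

In the situation of Lemma~\ref{small} the filtration is monomial in $x$, $y+cxz$, $z$, with weights $r_1,a,1$, where $c=0$ unless $a=5$. We take $y'=y+cxz$ in \eqref{cA}. If $L$ is reducible, we let $C$ be its component on which $\ord x_1=p$.

Let $\varphi$ be a general form in $\MMM$ and put $\nu=\mult_C\varphi$. By assumption $\nu\le m$. The \emph{leading form} of $\varphi$ is the part of degree $\nu$ in $x,y$ of its expansion along $C$. Its coefficients are rational of degree $m-\nu$ in $z,t$, with poles only at roots of $G_0$.

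If $p=r_1$, then $\ini x'$ is a combination of $x$ and $z^p$ that involves both. So the expansion of $x_2=g/x_1$ along $C$ has weight at least $r_2$. It follows that
\begin{equation}\label{terms}
\text{if $p=r_1$, all terms of the leading form have weight at least $v(\varphi)$.}
\end{equation}

\begin{lemma}\label{poles}
Consider a germ $UV=\gamma(x,y)$ and the curve $V=x=y=0$, with a local parameter $\tau$. Suppose that the part of $\gamma$ of lowest degree is not a multiple of a power of $y$ by a constant. Then the leading form of any non-zero function along the curve has a term $x^iy^j\tau^l$ with $i+l\ge0$.
\end{lemma}

\begin{proof}
Write the function as $\sum V^kp_k(x,y)+\sum U^kq_k(x,y)$ and substitute $V=\gamma/U$. If the leading form has a pole of order $k>0$, its most polar coefficient is divisible by the $k$-th power of the lowest part of $\gamma$. This coefficient has a term with $i\ge k$.
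\end{proof}

\begin{lemma}
We have $p=2$.
\end{lemma}

\begin{proof}
Otherwise $r_1<a$ and $p=3$, and we may assume that $f|_\ell=z^6$.

Let $r_1=3$. In the leading form, the coefficient of the highest power of $y'$ is also that of the highest power of $y$. It has degree at most $m-\nu$ in $z$. By \eqref{terms}, $v(\varphi)\le a\nu+m-\nu\le am$, a contradiction.

So $(r_1,a)=(2,3)$ and $x'=\text{unit}\cdot(x+\xi(y,z))$, where $\ini\xi=z^3$. If $n=2$, we apply Lemma~\ref{surf}(2) to the plane $y=0$ and $\lambda=x$. The lifts of $\ell$ have $\theta\ge\frac37$. Every curve $e$ has $u(z)=1$. If $u(x)>3$, then $x_1/z^3$ is a non-zero constant on $e$. Then $x_2/z^7=g/(x_1z^7)$ is constant as well, and $e$ maps to a point. This excludes $n=2$.

Let $n=3$. For the weights $(3,3,1)$, the expansion of $x_2=g/x_1$ along $C$ has weight at least $9$. Hence $G=G_0+w_1+w_2+w_3$ is a cubic form, $h=f-G^2$ lies in $(x,y)^4$, and $x'-G=(h-g)/(x'+G)$ has weight at least $9$. Put $W=w-G$ and $h=\sum c_{ijl}x^iy^jz^l$, where $l\le2$. Let $h_4(x,y)$ be the coefficient of $t^2$ in $h$. Since $g=f|_{x=-\xi}$, we get
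\begin{equation}\label{gtilde}
\tilde g(y_1,z):=\frac{g(z^3y_1,z)}{z^{12}}=\sum\pm c_{ijl}\,y_1^jz^{3i+3j+l-12}(1+O(z))+O(z^6).
\end{equation}
In particular, $\tilde g(y_1,0)=h_4(-1,y_1)$ has degree four.

Suppose that this quartic has a root $y_0\ne0$. The equations $y=\lambda x$ and $W=\lambda'x^3$ cut out a plane cubic on $X$ residual to $C$. Its initial form at $P$ is $2\lambda'(x+z^3)-h_4(1,\lambda)x$. For general $\lambda$ we can choose $\lambda'$ so that $y/z^3$ tends to $y_0$ along the cubic. Then $\ord x_1=3$ and $\ord g\ge13$, so $\theta=1$. This contradicts Lemma~\ref{test}. Hence $h_4$ is a multiple of $y^4$.

Suppose that $h$ has weight at least $12$ for $(2,3,1)$. Then we may replace $x_2$ by $W$. The preimage of $y=0$ is irreducible, so $y\nmid h$, and $h$ contains $x^6$. Thus the initial form of the equation is not divisible by $t$. Only $W$ has slope greater than $3$, which contradicts Lemma~\ref{gen}.

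So $h$ has a monomial with $2i+3j+l\le11$. It contributes to \eqref{gtilde} a monomial that is divisible by $z$ and has degree at most $i+j-1\le4$. Distinct monomials of $h$ contribute distinct monomials. Hence the part of $\tilde g$ of lowest degree involves $z$.

On $Y$ we use the functions $\tilde x=x/z^2$, $y_1=y/z^3$, $U=2x'/z^2$ and $V=x_2/z^{10}$. The equation of $Y$ is $UV+z^8V^2=\tilde g(y_1,z)$, and $U=\text{unit}\cdot(\tilde x+z+O(z^2))$. At the point $C\cap E$, we eliminate $z$ and apply the Morse lemma in $U,V$. This gives a germ as in Lemma~\ref{poles}, where $\gamma(\tilde x,y_1)$ has the same lowest part as $\tilde g(y_1,-\tilde x)$. Apply that lemma to $\varphi/z^{v(\varphi)}$. We find a term $x^iy^jz^l$ of the leading form of $\varphi$ with
$$
v(\varphi)\le3i+3j+l\le3\nu+m-\nu\le3m .
$$
This is a contradiction.
\end{proof}

The remaining types are $(3,5,2)$, $(2,7,3)$ and $(2,10,3)$.

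\begin{lemma}\label{shape}
We have $n=3$. In suitable coordinates $f|_\ell=z^4t^2$, and $X$ is given by \eqref{WG} with
$$
G=tQ+zq_2+c_3,\qquad Q=xt+z^2+zl_1+l_2,\qquad h\equiv z^3h_3 \bmod (x,y)^4 .
$$
Here and below, subscripted coefficients are forms in $x,y$ of the indicated degree. The function $x'-G$ has weight at least $6$ for $(2,2,1)$.
\end{lemma}

\begin{proof}
We have $v(y)=a$, and $\ini x$, $\ini y$ have finitely many common zeros on $E$. So $H-aE$ restricts to $L$ on the proper transform of the surface $T$ of Lemma~\ref{pencil}. The two lifts of $\ell$ have $\theta=2/r_1$ and $\theta=2/r_2$. Thus $L^2=2-4\vartheta\le0$, and $L$ is reducible by Lemma~\ref{surf}(1). We may assume $f|_\ell=z^4t^2$. Put $P'=(0:0:1:0)$, and let $N$ be its number from Lemma~\ref{local}(1).

On the same surface put $\kappa=C\cdot\bar C\ge1/N$, $b=-L\cdot C$ and $\bar b=L\cdot\bar C$. For the three types, $(b,\bar b)$ equals $(\frac13,\frac15)$, $(2,\frac17)$ and $(2,\frac25)$. The pair $C,\bar C$ is negative semi-definite if $\kappa(b-\bar b)\ge b\bar b$, that is, if $\kappa$ is at least $\frac12$, $\frac2{13}$ and $\frac12$ respectively. Hence $n=3$ and $N\ge3$, so $w_1$ and $w_2$ are regular at $P'$.

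For the weights $(2,2,1)$ the expansion of $x_2=g/x_1$ has weight at least $6$. So $w_1,w_2,w_3$ are regular at $P$. We get \eqref{WG} with $z^2\mid h^{(3)}$. Adding a cubic in $x,y$ to $G$, and a linear form in $x,y$ to $t$, gives the stated shape. The last claim follows from $x'-G=(h-g)/(x'+G)$.
\end{proof}

\begin{lemma}
The type is not $(2,10,3)$.
\end{lemma}

\begin{proof}
Use the weights $(2,3,1)$, and allow $c_3$ to change. If $x'-G$ has weight $6$, then $\ini h=2(x+z^2)\ini(x'-G)$. As $h\in(x,y)^3$, the last factor is a multiple of $x^3$, and we absorb it into $c_3$. Now $h\equiv2Q(x'-G)$ modulo terms of weight at least $12$. Since $h$ is a sextic in $(x,y)^3$, induction on the weight shows that the part $k$ of $x'-G$ of weight at most $9$ lies in $(x,y)^3$ and has degree at most four. We absorb its cubic terms into $c_3$ as well. Then
$$
k=zk_3+k_4,\qquad h=2Qk+h',\qquad \wt h'\ge12,
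$$
where $k_3$ is a combination of $x^3,x^2y,xy^2$, and $k_4$ is a combination of $x^4,x^3y$.

If $k=0$, we may replace $x_2$ by $W$. As before, $h$ contains $x^6$ and only $W$ has slope greater than $3$. Lemma~\ref{gen} gives a contradiction.

If $k_3=0$ and $k_4\ne0$, we replace $x_2$ by the quartic $s=Wt-k$ and add it to the generators. The initial forms of the relations are $Wt-\ini k$ and $2(xt+z^2)s-\ini h'$. They are coprime modulo $t$. All slopes are at most $3$, and Lemma~\ref{gen} again gives a contradiction.

If $k_3\ne0$, then the cubic part of $h$ at $P'$ is $2k_3+cy^3$. So Lemma~\ref{poles} applies at $P'$ with $\tau=t/z$. The leading form of $\varphi$ has a term $x^iy^{\nu-i}z^{m-\nu-l}t^l$ with $i+l\ge0$. By \eqref{terms}, $v(\varphi)\le m+2\nu-i-l\le3m$, a contradiction.
\end{proof}

\begin{lemma}
In the remaining case, of type $(3,5,2)$, the divisor $E$ is involutive.
\end{lemma}

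\begin{proof}
By Lemma~\ref{shape} we have $v(x)=v(y)=2$, $v(Q)=3$ and $v(W)=5$. Dividing by $Q$ as a polynomial in $z$, write
$$
h=Q(zh_3+h_4)+t(th_4'+zh_4''+h_5')+zh_5+h_6 .
$$
By Remark~\ref{I} at $P$ and at $P'$, we have $h_4'\ne0$ and $(h_3,h_4)\ne(0,0)$. Define a quintic $s$ by the second of the relations
\begin{align*}
xt&=Q-z^2-zl_1-l_2,\\
h_4't&=2QW-s-zh_4''-h_5',\\
st&=Q(zh_3+h_4)+zh_5+h_6-W^2-2W(zq_2+c_3).
\end{align*}
These relations present $R$ over $B=\CC[x,y,s]$. The third shows that $v(s)=10$, and that $s/x^5$ and $y/x$ are algebraically independent on $E$. So $\tilde v$ is trivial on $B$, and $\tilde v(z)=\tilde v(Q)=\tilde v(W)=-1$.

Over $B_\pp$ one of $x,s$ is a unit. Eliminating $t$ leaves a pencil of quadrics in $z,Q,W$. If $\pp\ne(x)$, its part at infinity is
$$
2xQW+h_4'z^2=0,\qquad x(h_3Qz-W^2-2q_2Wz)+sz^2=0 .
$$
These conics have no common component modulo $\pp$. Indeed, either the first is smooth, or $s\notin\pp$ and the second contains both $W^2$ and $z^2$. Modulo $\pp=(x)$, the part at infinity is the finite set $z=W(2sQ+h_4'W)=0$. So the family is flat. On the generic fibre, the points at infinity with $z\ne0$ form one reduced point, because $s$ is a rational function of $W/z$ there. This point is $E$. The only other point at infinity is $o=\{z=W=0\}$.

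Let $\zeta$ be the homogenizing variable. The right hand sides of the three relations have linear parts $\zeta$, $2W$ and $h_3z+h_4\zeta$ at $o$. So $o$ is a smooth point of the closed fibre, unless $h_3=0$ and $\pp=(s-xh_4)$. In that case $h_4\ne0$, so $s\notin\pp$, and near $o$ the divisor $\zeta=0$ equals $2o$. Thus $\Theta=2o$ is always Cartier, and Lemma~\ref{genus} applies.
\end{proof}

Since $p=2$, the cubic part of $f$ contains $xz^2$. This completes the proof of Proposition~\ref{double}.

\section{Triple points.}

In this section $Y\to X$ is a divisorial contraction of a maximal divisor $E$ to a triple point $P$ of $S$. We prove the following.

\begin{proposition}\label{triple}
Condition {\rm (III)} holds in suitable coordinates. Moreover, $a=2$ and $v(x)=3$, every mobile system has $\mu\le\frac52$, and $h^0(Y,2H-5E)\le3$.
\end{proposition}

\begin{lemma}
We have $a\ge2$.
\end{lemma}

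\begin{proof}
Suppose $a=1$. By Lemma~\ref{pencil}, at most one plane has $v\ge2$. So $v$ restricts to a normalized valuation on $\PP^3$, with log discrepancy $2+v(f)/2$. Blow up $P\in\PP^3$ with weights $(2,1,1)$ if some linear form $x$ has $v(x)\ge2$, and with weights $(1,1,1)$ otherwise. The centre $Z$ of $v$ meets the smooth chart where $z$ is an equation of the exceptional divisor. Let $A$ be the log discrepancy of $v$ on this chart, and write $f=z^ef'$ with $z\nmid f'$.

In the first case $y/z$ is not constant on $Z$, we have $e\le4$ because (I) fails, and $v(f')=2A+2-e$. In the second case $Z$ is not contained in a line, $e=3$, and $v(f')=2A-3$. If $Z$ is a curve, then in both cases $f'|_{z=0}$ vanishes on it to order at most one. Then $A\ge2$ and $v(f')\le A-1$.

It follows that in the first case $Z$ is the exceptional divisor and $e=4$. In the second case $v$ is the blow up of a curve $\psi=0$, where $\psi$ is a simple factor of the tangent cubic. In neither case is the residue of $f/z^4$ a square; in the first case this is the failure of (I). So $v$ is invariant under the covering involution.

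The norm $N$ of a general member of $\MMM$ is a form of degree $2m$ that is not divisible by $x$, respectively by $\psi$. In the first case this gives $v(N)\le2m$ at once. In the second case $v(N)=\min(i+\ord_\psi N_i)\le2m$, where $N_i$ is the part of degree $i$ in $x,y,z$. Hence $\mu\le1$.
\end{proof}

By Remark~\ref{I} and Lemma~\ref{theta}, Theorem~\ref{KY}(2) applies. As in the previous section, we may assume that the coordinates are $x_1=w-\chi$, $x'$, $y'$, $z$. Here $\chi,x',y'$ are functions of $x,y,z$, and $x,y$ are the linear parts of $x',y'$. Then
$$
f=\chi^2+h,\qquad F=x_1^2+2\chi x_1-h,\qquad\wt\chi\ge r,\qquad\wt h\ge r+r' ,
$$
where $\mult_P\chi\ge2$ and $\mult_Ph\ge3$. By Remark~\ref{I}, $h$ has a monomial $x'^iy'^jz^k$ with $2i+j+k\le4$. Hence $r'\le2a$.

\begin{lemma}
We have $r'=r+1$, and one of the following holds:
\begin{itemize}
\item[$(\alpha)$] $2r+1=3a$, there is no fifth coordinate, and $\vartheta>\frac23$;
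\item[$(\beta)$] $\rho=x'$, $r=2a-1$, and $\vartheta>\frac12$;
\item[$(\gamma)$] $\rho=z$ and $\vartheta=2a/(2r+1)$, where $(a,r)$ is $(2,3)$ or $(4,6)$, or else $(a,r)=(4,5)$ and $\chi$ contains $y'z$.
\end{itemize}
Moreover, $h$ contains $x'^2z$.
\end{lemma}

\begin{proof}
If $\rho=z$ and $r=a$, we choose $x'$ to divide the quadratic form in $x',y'$ that occurs in $\psi$. Consider the general lines through $P$ in the plane $x=0$. Along them $\ord x'\ge2$, so a monomial $x'^iy'^jz^k$ satisfies
$$
a\ord-\wt\ge i(2a-r)+k(a-1)\ge0 .
$$
Also $\ord x_1\ge\min(\ord\chi,\frac12\ord h)$ and $a\ord\chi\ge2a\ge r'$. If $r'=r$, then $\theta\ge1/a$, contrary to Lemma~\ref{test}.

So $r'=r+1$ and $r<2a$. The displayed difference is now positive except for powers of $y'$. We still get $\theta\ge1/a$, unless $\ini F$ contains a power of $y'$, or $\psi$ contains a monomial $y'^j$ or $x_1y'^j$. Comparing weights gives the three cases. The values of $\vartheta$ follow from $E^3=(2r+1)/(ar(r+1))$ in case $(\alpha)$, and from $E^3=2\wt\psi/(ar(\wt\psi+1))$ otherwise.

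In all three cases $r>a$. So $x'^2z$ is the only monomial of weight at most $5$ for $(2,2,1)$ that can occur in $f$. It does occur, since (II) fails.
\end{proof}

In case $(\beta)$, the part of $\chi$ of weight $r$ is divisible by $x'$ and therefore vanishes. So there we may take $x_1=w$. Put $p=\ord_\ell x'$ and $q=\ord_\ell y'$. By Lemma~\ref{theta}, $p>\vartheta r$ and $q>\vartheta a$. Let $\gamma_0$ be the image in $\PP^3$ of a general arc transversal to $E$, parametrized by $z$.

\begin{lemma}
We have $a=2$.
\end{lemma}

\begin{proof}
Let $a\ge3$. Then $r\ge4$ and $p\ge3$. Also $q\ge3$, except possibly in case $(\beta)$ with $a=3$.

Suppose first that $q=2$. The weights of $(w,x',y',z,\psi)$ are $(6,5,3,1,7)$. On $\gamma_0$ we have $\ord y=2$ and $\ord x\ge3$. If $\ord x=3$, the osculating twisted cubic agrees with $\gamma_0$ modulo $z^6$ (see \cite{EH}). Along it $\ord x'\ge5$, $\ord y'\ge3$, $\ord\psi\ge7$ and $\ord f\ge12$, so $\theta=1$. If $\ord x\ge4$, take the conics that agree with $\gamma_0$ modulo $z^4$. Along them the same orders are at least $4,3,5,9$, so $\theta\ge\frac57>\frac23$. Both possibilities contradict Lemma~\ref{test}.

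Hence $p,q\ge3$. Along $\ell$ we have $\ord\chi\ge4$. The monomials of $h$ other than $x'^2z$ have order at least $8$, and at least $9$ if $p\ge4$. So $\ord_\ell f\ge7$, and $f$ vanishes on $\ell$. The terms of lowest order must cancel, which forces first $p\ge4$ and then $\ord\chi\ge5$.

Suppose that $r\ge5$. If $(a,r)=(4,5)$, then $q\ge4$, because $\chi$ contains $y'z$. In the other cases $r\ge a+2$. Thus $q+r-a\ge5$ always. If $p\ge5$, then $f_{x'}$ and $f_{y'}$ have order at least $6$, and $S$ is singular along $\ell$. So $p=4$, which rules out $(\alpha)$, since there $p>\frac23\cdot7$. In cases $(\beta)$ and $(\gamma)$ the monomial $x'^2z$ has order $9$, while all other terms of $f$ have order at least $10$. This is impossible.

So we are in case $(\alpha)$ with weights $(5,4,3,1)$. Since $p\ge4$, $q\ge3$ and $\ord\chi\ge5$, we may take $W=w-cyzt$, $x$, $y$, $z$ as coordinates. The only monomial of $f$ that can be linear in $x,y$ is $xz^5$, so it occurs. Hence $\ini F$ is not divisible by $t$. Only $x$ has slope greater than $3$, which contradicts Lemma~\ref{gen}.
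\end{proof}

\begin{proof}[Proof of Proposition~\ref{triple}]
The weights are now $(4,3,2,1)$, and $\wt\psi$ is $4$ in case $(\beta)$ and $6$ in case $(\gamma)$.

Suppose that $p=2$. In case $(\beta)$ the function $x$ has order $2$ on $\gamma_0$. So there is a conic on which $x$ and $y$ agree with their values on $\gamma_0$ modulo $z^4$ and $z^3$ respectively. Along it $\ord\psi\ge5$ and $\ord f\ge8$. Thus $\theta=1$, contrary to Lemma~\ref{test}. In case $(\gamma)$ take a lift of $\ell$ with $\theta>\frac47$. On it $\ord x_1>2$, so $x'^2$ is the only term of $\psi$ of order $4$. Then $\theta\le\frac47$, a contradiction.

Hence $p\ge3$. We may take as coordinates $x,y,z$ and $W=w-b_1yzt-b_2z^3$.

Suppose that $b_2\ne0$. Then we are in case $(\gamma)$, and $\psi$ is a non-zero multiple of $Wz^2$ modulo $(x,y)$. So $x=y=0$ is finite on $E$. On the lifts of $\ell$ we have $\ord W\ge3$ and $\ord\psi\ge5$, so $\theta\ge\frac57$. Lemma~\ref{surf}(2), for the plane $x=0$, gives a contradiction. Thus $b_2=0$ and $\ell\subset S$.

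Homogenize $\psi$ to a form of degree $d$ not divisible by $t$, and include the remaining powers of $t$ in $\rho$. The form $\psi$ is irreducible, because $E$ is. Add $s=\psi$ to the generators of $R$. The initial forms of the relations are $\psi$ and $\rho s+F_8$, where $F_8=W^2+\cdots$ is the part of $F$ of weight $8$.

We claim that these two forms are coprime modulo $t$. This is clear if $\psi|_{t=0}$ does not involve $W$. Otherwise $\rho=zt$, and modulo $t$ the forms are
$$
2b_1Wy-c_1xz^3-c_2y^2z^2,\qquad W^2-c_3xz^5-c_4y^2z^4
$$
with constants $c_i$. A common factor forces $c_3=0$ and then $c_1=0$. But then $S$ is singular along $\ell$. This proves the claim, and Lemma~\ref{gen} applies.

The generators $x,y,z,t,W,s$ have slopes $3,2,1,0,\frac43$ and $(\wt\psi+1)/d$. Since $E$ is maximal, the last slope exceeds $2$. Therefore $\wt\psi=2d$ with $d\in\{2,3\}$. In particular, $\psi$ does not involve $W$, so $b_1=0$. After scaling the coordinates, $\psi$ is $xz-y^2$ or $x^2t+cxyz+y^3$, and (III) holds. By Lemma~\ref{gen} we have $\mu\le2+1/d$, and the quadrics with $v\ge5$ are spanned by $x^2$, $xy$ and, if $d=2$, by $s$.
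\end{proof}

\section{Birational rigidity and super-rigidity.}\label{sec-rigid}

We now assume that (III) also fails in all coordinates, and prove that $X$ is birationally rigid.

Take a birational map from $X$ to a Mori fibre space. Compose it with an element of $\Bir(X)$ so that the corresponding system $\MMM$ has the least degree. By Lemma~\ref{untwist}, no involutive divisor is maximal for $\MMM$. So no curve is maximal for $\MMM$, by Proposition~\ref{curves}. By Remark~\ref{I} and Propositions~\ref{double} and~\ref{triple}, neither is the divisor of any divisorial contraction to a point. By Theorem~\ref{NF}, the map is an isomorphism.

\begin{proposition}\label{super}
Under these assumptions, $X$ is birationally super-rigid if and only if every $cA_2$ or $cA_3$ point is the centre of a reflection preserving $S$.
\end{proposition}

\begin{proof}
Let $X$ be super-rigid and let $P$ be such a point. The involution $\iota$ of Lemma~\ref{a1} is biregular. It is not the covering involution, since it fixes $u/z^{\deg u}$. So it induces a non-trivial involution of $\PP^3$ that preserves $S$ and every line through $P$. This is a reflection with centre $P$.

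Conversely, suppose that the reflections exist. We check that each involution used above is either biregular or absent. Lemma~\ref{untwist} and the preceding argument then show that $X$ has no maximal divisor.

At a $cA_2$ or $cA_3$ point we may assume that $f=x^2t^4+f_4t^2+f_6$. Then $u=w-xt^2$ in Lemma~\ref{a1}, so $\iota$ is $t\mapsto-t$. In any coordinates centred at $P$, the quadratic part of $f$ divides the cubic part. So the second alternative of Proposition~\ref{double} does not occur.

In Proposition~\ref{curves}, a root $P$ of $\Phi'$ is a $cA_3$ point, so we may assume that $f$ is even in $t$. Then $G$ is even or odd, and it is even because it contains $\lambda t^2$. Thus $G_0$ and $h^{(3)}$ are combinations of $zt^2$ and $z^3$, which gives $\delta=1$. The map $t\mapsto-t$ acts on the generic cubic, has rational quotient, and fixes the point $\zeta=\Phi'=0$. Hence it equals $\iota$.
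\end{proof}

\section{Birational non-rigidity.}

It remains to show that each of (I), (II), (III) prevents $X$ from being birationally rigid. Under (II), the planes through $\ell$ give a pencil of surfaces of Kodaira dimension $-\infty$, by Lemma~\ref{pencil}. So $X$ is birational to a Mori fibre space with a base of positive dimension. From now on we assume that $X$ is birationally rigid, so that (II) fails in all coordinates.

\begin{lemma}\label{self}
Suppose that a divisorial contraction $Y\to X$ to $P$ begins a Sarkisov link, and that $v(x)>a$. Then for some integer $a'\ge1$ the class
$$
H'=(1+a')H-(a+a'+aa')E
$$
is mobile and has $h^0(Y,H')=4$.
\end{lemma}

\begin{proof}
The link ends by contracting a divisor $E'$, with some discrepancy $a'$, onto a variety isomorphic to $X$. Both $K_Y,E$ and $K_Y,E'$ are bases of $\Cl(Y)$. The class $-K_Y$ is interior to the effective cone, which is spanned by $E$ and $E'$. Hence $E'\sim-kK_Y-E$ with $k\ge1$. The divisor $x=0$ has class $-K_Y-(v(x)-a)E$, so $k=1$. The pull back of the anticanonical class from the end of the link is therefore $-K_Y+a'E'\sim H'$.
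\end{proof}

\begin{lemma}
Condition {\rm (I)} does not hold.
\end{lemma}

\begin{proof}
Suppose that it does. We first construct a divisorial contraction with $a=1$, with values $v(x)=2$ and $v(y)=v(z)=1$, and with $\frac35<E^3<1$. It will also satisfy $v(x+q_2)=2$ for every quadratic form $q_2(y,z)$.

If $P$ is a double point, it is of type $cA_n$, and $4\le n\le8$ by \cite[Theorem~A]{Pa}. We take the weights $(2,n-1,1,1)$ in Theorem~\ref{KY}(1). Then $E^3=\frac12+\frac1{n-1}$.

If $P$ is a triple point, then $f=b_2^2+b_1x^2+b_3x+b_5$ up to terms of weight at least $6$, where the $b_i$ are forms of degree $i$ in $y,z$. They have no common root, because (II) fails. Put $W=w-b_2$. If $2b_2W-b_1x^2-b_3x-b_5$ is irreducible, we blow up $(W,x,y,z)$ with weights $(3,2,1,1)$ and get $E^3=\frac56$. Otherwise $b_2=0$ and
$$
b_1x^2+b_3x+b_5=(x+b_2')(b_1x+b_3'),\qquad b_1\ne0,\qquad b_1\nmid b_3' .
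$$
We then add $s=b_1x+b_3'$ as a fifth coordinate of weight $4$ and get $E^3=\frac34$. In both cases $E$ is integral, and it is smooth over the generic point of the line with coordinates $(y:z)$. So $Y$ is normal and $\QQ$-factorial, and $a=1$.

We check that $Y$ is terminal. By Lemma~\ref{pencil}, every pencil in the net $\langle x,y,z\rangle\subset|-K_Y|$ forms a canonical pair with $Y$. So the centre of an exceptional divisor with non-positive discrepancy over $Y$ lies in the base locus of no such pencil. The centre lies in $E$, where the section $x$ vanishes. Hence $y/z$ is not constant on it. But then $Y$ is smooth at its generic point, a contradiction.

Now $-K_Y=H-E$ is nef and big. Let $D\sim H-2E$ be the divisor $x=0$. Every $K_Y$-trivial curve lies in $D$, and $K_Y^2\cdot D=2-2E^3>0$. So the anticanonical morphism contracts no divisor, and $Y\to X$ begins a Sarkisov link. For the class $H'$ of Lemma~\ref{self} we get
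$$
0\le H'\cdot D\cdot(H-E)=2(1+a')-2(1+2a')E^3 ,
$$
so $a'=1$ and $H'=2H-3E$. But the sections of this class are spanned by $x^2$, $xy$, $xz$. This is a contradiction.
\end{proof}

\begin{lemma}
Condition {\rm (III)} does not hold.
\end{lemma}

\begin{proof}
Suppose that it does, with a divisor $\psi$ of degree $d\in\{2,3\}$. The part of $f$ of weight $7$ is non-zero, since (II) fails, and $\psi$ is a simple factor of it. Blow up $P\in\PP^3$ with weights $(3,2,1)$, and then blow up the curve $\psi=0$ in the exceptional divisor. The resulting valuation has log discrepancy $7$, and takes the values $3$, $2d+1$, $8$ on $x$, $\psi$, $f$. So it extends to a divisor over $X$ with discrepancy $2$. This divisor is maximal for the pencil $\MMM$ spanned by $x^d$ and $\psi$.

By Theorem~\ref{NF}, some divisorial contraction is maximal for $\MMM$ and begins a Sarkisov link. Its centre lies in the base locus $L$. The centre is not a curve, by Lemma~\ref{line}, because $\ell\subset S$. We have
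$$
f\equiv z^4(c_1xt+c_2xz+c_3yz)\bmod(x,y)^2
$$
with constants $c_i$ not all zero. So the points of $L$ other than $P$ are smooth or of type $cA_1$. Hence the centre is the triple point $P$.

Conditions (I) and (II) fail, so Proposition~\ref{triple} applies. The class of Lemma~\ref{self} is $H'=(1+a')H-(2+3a')E$. The bound $\mu\le\frac52$ gives $a'=1$, and then $h^0(Y,H')\le3$. This is a contradiction.
\end{proof}

This finishes the proof of Theorem~A. Theorem~B follows from it and from Proposition~\ref{super}.

\end{document}
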